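\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Nb}{N_b}
\newcommand{\Pb}{P_b}
\newcommand{\dG}{d\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\HHar}{\cH_{Har}^{\phi_t}}
\newcommand{\Hcor}{\cH_{cor}^{\phi_t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mean field limit for a tracer particle]
{The mean field limit for a quantum tracer particle in a boson gas,
without moment estimates}
\author{Claude}
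\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fock space norm approximation of Chen and Soffer
for a heavy quantum tracer particle coupled to a mean field boson gas. No
moment of the particle number, momentum or energy of the fluctuations is
propagated. We pass to a weak limit instead, and show that it loses no norm
because the harmonic series diverges. The same argument constructs the
limiting quadratic dynamics. It needs only a bounded pair potential and an
$H^2$ solution of the generalized Hartree equation.
\end{abstract}

\maketitle

\section{Introduction of the model}

A quantum particle of mass $N$ moves in $\R^3$ through a gas of about $N$
bosons, whose pair interaction has strength $\frac1N$. The states of the gas
belong to the Fock space
\[
  \cF=\bigoplus_{n\ge0}\cF_n\,,\qquad \cF_n=L^2(\R^3)^{\otimes_{sym}n}\,,
\]
with vacuum $\Omega$ and creation and annihilation operators $a_x^+$, $a_x$.
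The inner products $(\cdot,\cdot)$ on $L^2(\R^3)$ and
$\langle\cdot,\cdot\rangle$ on $\cF$ are antilinear in the first entry. We put
\[
  a^+(f):=\int f(x)\,a_x^+\,dx\,,\qquad a(f):=a^+(f)^*\,,\qquad
  \Phi(f):=a^+(f)+a(f)\,,
\]
and write $\cW[f]:=\exp(a^+(f)-a(f))$ for the Weyl operator. The second
quantization $\dG(A)$ acts as $A_1+\dots+A_n$ on $\cF_n$. With $p:=i\nabla$,
the number and the momentum of the bosons are $\Nb:=\dG(1)$ and $\Pb:=\dG(p)$.

The total momentum is conserved. If its value is $Nk$, with $k\in\R^3$, and
positions are measured from the tracer particle, then the system is described
on $\cF$ alone by the fiber Hamiltonian
\begin{equation}\label{eq-HN}
\begin{split}
  \cH_N(k):={}&\frac1{2N}(Nk-\Pb)^2+\dG\Big(-\frac12\Delta+w\Big)\\
  &+\frac\lambda{2N}\int v(x-y)\,a_x^+a_y^+a_ya_x\,dx\,dy+\frac\kappa N\Nb\,,
\end{split}
\end{equation}
where $\lambda,\kappa\in\R$; see \cite[Section 1]{CS}. The constant $\kappa$
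records the ordering of the interaction. The ordering $a_x^+a_xa_y^+a_y$, used
to define the model in \cite{CS}, gives $\kappa=\frac\lambda2v(0)$, and normal
ordering gives $\kappa=0$. Throughout, the potentials are real, and
\begin{equation}\label{eq-pot}
  w\in L^2(\R^3)+L^\infty(\R^3)\,,\qquad v\in L^\infty(\R^3)\,,\qquad
  v(-x)=v(x)\,.
\end{equation}
By the Kato--Rellich theorem, the restriction of \eqref{eq-HN} to $\cF_n$ is
self-adjoint on the symmetric functions in $H^2(\R^{3n})$. The operator
$\cH_N(k)$ is the direct sum of these restrictions.

\subsection{The mean field limit for coherent states}

The effective equation is the generalized Hartree equation
\begin{equation}\label{eq-Hartree}
  i\partial_t\phi_t=h_t\phi_t\,,\qquad
  h_t:=-(k-j_t)\cdot p-\frac12\Delta+w+\lambda\,v*|\phi_t|^2\,,
\end{equation}
where $j_t:=(\phi_t,p\phi_t)$. Fluctuations around $\phi_t$ follow the flow
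\begin{equation}\label{eq-V}
  i\partial_t\cV(t,s)=\big(\HHar+\Hcor\big)\cV(t,s)\,,\qquad \cV(s,s)=1\,,
\end{equation}
in which $\HHar:=\dG(h_t)$ and
\begin{equation}\label{eq-Hcor}
\begin{split}
  \Hcor:={}&\frac12\Phi(p\phi_t)^2
  +\lambda\int v(x-y)\,\phi_t(x)\overline{\phi_t(y)}\,a_x^+a_y\,dx\,dy\\
  &+\frac\lambda2\int v(x-y)\Big(\phi_t(x)\phi_t(y)\,a_x^+a_y^+
  +\overline{\phi_t(x)\phi_t(y)}\,a_ya_x\Big)dx\,dy\,.
\end{split}
\end{equation}
Squares of vectors are summed over the three components. We also need
\begin{equation}\label{eq-phase}
\begin{split}
  S(t,0)&:=\frac N2\int_0^t\Big(-k^2+j_s^2
  +\lambda\int|\phi_s(x)|^2v(x-y)|\phi_s(y)|^2dx\,dy\Big)ds\,,\\
  \theta_N(t)&:=S(t,0)-\kappa\|\phi_0\|_{L^2}^2\,t\,.
\end{split}
\end{equation}
The main theorem of Chen and Soffer, \cite[Theorem 3.1]{CS}, is that
\begin{equation}\label{eq-CS}
  \lim_{N\to\infty}\Big\|e^{-it\cH_N(k)}\cW[\sqrt N\phi_0]\,\Omega
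  -e^{i\theta_N(t)}\cW[\sqrt N\phi_t]\,\cV(t,0)\,\Omega\Big\|_\cF=0
\end{equation}
for $0\le t<T$, if $v\in C^2$ and $\phi\in L^\infty([0,T);H^3)$. Here we have
corrected the scalar phase, which is printed there as $e^{-iS(t,0)}$; see
Remark \ref{rem-phase}. In Theorem \ref{thm-main} we prove \eqref{eq-CS} for
bounded $v$, for $\phi\in C([0,T);H^2)$, and with any vector of $\cF$ in place
of $\Omega$. The results of \cite{CS} on ground states and on the Cauchy
problem for \eqref{eq-Hartree} are neither used nor revisited.

The coherent state method is due to Hepp \cite{He} and to Ginibre and Velo
\cite{GV79}; quantitative versions include \cite{RoSc,GMM}. The standard short
proof of a norm approximation, as in \cite[Chapter 4]{BPS}, applies the
difference of two generators to $\cV(t,0)\Omega$, and so requires moment bounds
for this vector. Chen and Soffer follow this route. Because of the term $\Pb^2$
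in \eqref{eq-HN}, they have to bound both $\Nb^2\cV(t,0)\Omega$ and
$\dG(\sqrt{1-\Delta})^2\cV(t,0)\Omega$, by commutator estimates and Gronwall's
inequality \cite[Lemmas 6.3 and 6.4]{CS}. This is the origin of their
regularity assumptions. Lewin, Nam and Schlein \cite{LNS}, for a gas without
tracer particle, work with weak limits, but rely on energy estimates and on a
separate well-posedness theorem for the quadratic dynamics. Among later works
on tracer particles, \cite{Ca} treats reduced densities and tracer observables
for several heavy particles, and \cite{LP} treats a tracer particle of fixed
mass.

\subsection{Weak limits and conservation of the norm}

We apply the generators only to coherent states, where their action is
explicit. This suffices to show that every weak limit of the fluctuation
vectors solves \eqref{eq-V} weakly. The main observation is that \emph{every}
weak solution has constant norm, even if none of its moments is known to be
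finite. This one fact gives uniqueness of the limit, turns weak into strong
convergence, and shows that $\cV(t,s)$ is unitary. Thus the moment bounds and
the separate construction of $\cV(t,s)$ both become unnecessary.

The scheme is a time-dependent analogue of the Trotter--Kato theorem. To prove
conservation of the norm, we adapt to evolution equations an argument for
essential self-adjointness due to Ginibre and Velo \cite{GV70} and developed by
Falconi \cite[Theorem 3.1]{Fa}: cut off the particle number at $n$, divide by
$n+1$, and sum. The same mechanism underlies Carleman's criterion for Jacobi
matrices. The form of the approximation, and the subtraction of $\HHar$ before
conjugating with the Weyl operator, are taken from \cite{CS}.

Section \ref{sec-limit} contains the theorem and its proof, up to two lemmas
which are proved in Section \ref{sec-lemmas}.

\section{Fluctuations around coherent states as $N\to\infty$}
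\label{sec-limit}

Let $\phi\in C([0,T);H^2)$ solve \eqref{eq-Hartree}, and fix $I=[0,\tau]$ with
$\tau<T$. Constants may depend on $I$, but not on $t\in I$ or $N\ge1$ unless
this is indicated.

By \eqref{eq-Hartree}, $\phi\in C^1(I;L^2)$. Hence $j_t$ is $C^1$, with
$\partial_tj_t=2\Re(p\phi_t,\partial_t\phi_t)$, and $v*|\phi_t|^2$ is $C^1$ in
$L^\infty$. So the operators $h_t$ are self-adjoint on the common domain
$H^2$, and $t\mapsto h_tf$ is $C^1$ for each $f\in H^2$. For any such family,
Kato's theorem (\cite[Theorem 4]{Ka}, see also \cite{SG}) provides unitaries
$U_t$ on $L^2$ such that, for $f\in H^2$, the function $U_tf$ is the unique
solution in $C(I;H^2)\cap C^1(I;L^2)$ of $i\partial_tf_t=h_tf_t$ with $f_0=f$.
In particular, $\phi_t=U_t\phi_0$. The unitaries
$\Gamma_t:=\bigoplus_nU_t^{\otimes n}$ commute with $\Nb$, and
\begin{equation}\label{eq-cov}
  \cW[\sqrt N\phi_t]\,\Gamma_t=\Gamma_t\,\cW[\sqrt N\phi_0]\,.
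\end{equation}

Our test vectors form the linear span $\cD$ of the coherent states
\begin{equation}\label{eq-coh}
  \cW[f]\,\Omega=e^{-\|f\|_{L^2}^2/2}\bigoplus_{n\ge0}
  \frac{f^{\otimes n}}{\sqrt{n!}}\,,\qquad f\in H^2\,.
\end{equation}
This subspace of $D(\Nb)$ is dense in $\cF$ and invariant under the group
$e^{i\alpha\Nb}$, hence a core for $\Nb$. It is also invariant under
$\Gamma_t$, and under $\cW[g]$ for $g\in H^2$. It lies in the domain of
$\cH_N(k)$, since $\|\cH_N(k)f^{\otimes n}\|\le C_N(n+1)^2\|f\|_{H^2}^n$.
Termwise differentiation of the series for $\cW[U_tf]\,\Omega$ gives
\begin{equation}\label{eq-Gamma}
  i\partial_t\Gamma_t\eta=\HHar\Gamma_t\eta\,,\qquad\eta\in\cD\,.
\end{equation}

We read \eqref{eq-V} in the interaction picture, where its generator is
\[
  B(t):=\Gamma_t^*\,\Hcor\,\Gamma_t\,.
\]
The operator $\Hcor$ is the sum of the scalar $\frac12\|\nabla\phi_t\|_{L^2}^2$
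and of integrals of $a_x^+a_y$, $a_x^+a_y^+$ and $a_xa_y$ against kernels which
are continuous in $t$ with values in $L^2(\R^6)$. By Cauchy--Schwarz, such an
integral with kernel $K$ has norm at most $2(n+1)\|K\|_{L^2}$ on $\cF_n$.
Therefore $B(t)$ is symmetric and strongly continuous on $D(\Nb)$, and
\begin{equation}\label{eq-B}
  \|B(t)\eta\|\le C_0\|(\Nb+1)\eta\|\,,\qquad
  B(t)\cF_n\subset\cF_{n-2}\oplus\cF_n\oplus\cF_{n+2}\,,
\end{equation}
where $\cF_n:=\{0\}$ for $n<0$. By a \emph{weak solution} we mean a weakly
continuous, hence bounded, map $\xi:I\to\cF$ such that
\begin{equation}\label{eq-weak}
  \langle\eta,\xi(t)\rangle=\langle\eta,\xi(s)\rangle
  -i\int_s^t\langle B(r)\eta,\xi(r)\rangle\,dr
\end{equation}
for all $\eta\in D(\Nb)$ and $s,t\in I$. The flow \eqref{eq-V} is then given by
$\cV(t,s)\Gamma_s\xi(s)=\Gamma_t\xi(t)$. Remark \ref{rem-V} shows that the
other usual readings of \eqref{eq-V} lead to the same flow.

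\begin{theorem}\label{thm-main}
Assume \eqref{eq-pot}, let $k\in\R^3$, and let $\phi\in C([0,T);H^2(\R^3))$
solve \eqref{eq-Hartree}. Let $I=[0,\tau]$ with $\tau<T$. For every $s\in I$
and $\Xi\in\cF$ there is exactly one weak solution with $\xi(s)=\Xi$, and the
resulting flow $\cV(t,s)$ is unitary. Moreover,
\begin{equation}\label{eq-main}
  \lim_{N\to\infty}\sup_{t\in I}\Big\|e^{-it\cH_N(k)}\cW[\sqrt N\phi_0]\,\Xi
  -e^{i\theta_N(t)}\cW[\sqrt N\phi_t]\,\cV(t,0)\,\Xi\Big\|_\cF=0\,.
\end{equation}
\end{theorem}

\begin{proof}
Define the unitary operators
\[
  Z_N(t):=e^{i\theta_N(t)}\cW[\sqrt N\phi_t]\,\Gamma_t\,,\qquad
  \cU_N(t,s):=Z_N(t)^*e^{-i(t-s)\cH_N(k)}Z_N(s)\,.
\]
Fix $s$ and $\Xi$, and let $\xi_N(t):=\cU_N(t,s)\Xi$, so that
$\|\xi_N(t)\|=\|\Xi\|$. For $\eta\in\cD$, the vector $Z_N(t)\eta$ lies in
$\cD$, and \eqref{eq-cov} and \eqref{eq-Gamma} give
$i\partial_tZ_N(t)\eta=(\HHar-\dot\theta_N(t))Z_N(t)\eta$. Differentiating
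$\langle\eta,\xi_N(t)\rangle
=\langle e^{i(t-s)\cH_N(k)}Z_N(t)\eta,Z_N(s)\Xi\rangle$, we find
\begin{equation}\label{eq-weakN}
  i\partial_t\langle\eta,\xi_N(t)\rangle=\langle B_N(t)\eta,\xi_N(t)\rangle\,,
\end{equation}
where
\begin{equation}\label{eq-BN}
  B_N(t):=Z_N(t)^*\big(\cH_N(k)-\HHar+\dot\theta_N(t)\big)Z_N(t)\,.
\end{equation}
In Lemma \ref{lm-gen} we show, by completing squares, that
$B_N(t)\eta\to B(t)\eta$ uniformly on $I$.

It follows that for $\eta\in\cD$ the functions $\langle\eta,\xi_N(t)\rangle$
are bounded and Lipschitz, uniformly in $N$. Apply the Arzel\`a--Ascoli theorem
and a diagonal argument to a countable dense subset of $\cD$. Every sequence
$N\to\infty$ then has a subsequence along which
\begin{equation}\label{eq-wconv}
  \sup_{t\in I}|\langle\eta,\xi_N(t)-\xi(t)\rangle|\to0
  \qquad\text{for all }\eta\in\cF\,,
\end{equation}
with $\xi$ weakly continuous and $\xi(s)=\Xi$. Integrating \eqref{eq-weakN} and
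using dominated convergence, we obtain \eqref{eq-weak} for $\eta\in\cD$. It
extends to $\eta\in D(\Nb)$ by \eqref{eq-B}, because $\cD$ is a core for $\Nb$.
Thus $\xi$ is a weak solution.

By Lemma \ref{lm-norm}, weak solutions have constant norm. Applied to the
difference of two solutions, this proves uniqueness, so \eqref{eq-wconv} holds
without passing to subsequences. Applied to $\xi$ itself, it gives
$\|\xi(t)\|=\|\Xi\|=\|\xi_N(t)\|$, and therefore
\begin{equation}\label{eq-strong}
  \|\xi_N(t)-\xi(t)\|^2=2\Re\langle\xi(t),\xi(t)-\xi_N(t)\rangle\to0\,.
\end{equation}
The convergence is uniform on $I$. Indeed, a weakly continuous map of constant
norm is norm continuous, and \eqref{eq-wconv} is uniform for $\eta$ in the
compact set $\xi(I)$.

We have shown that $\cU_N(t,s)$ converges strongly to
$\Gamma_t^*\cV(t,s)\Gamma_s$ for all $s,t\in I$. The limits are isometries and
inherit the relation $\cU_N(t,s)\,\cU_N(s,t)=1$, so they are unitary. Finally,
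for $s=0$, the vector in \eqref{eq-main} is $Z_N(t)(\xi_N(t)-\xi(t))$. Hence
\eqref{eq-main} follows from \eqref{eq-strong}.
\end{proof}

\begin{remark}\label{rem-hyp}
The case $\Xi=\Omega$ contains \eqref{eq-CS} under the hypotheses of \cite{CS}.
There $v$ is even and the norm $\|v\|_{C^2}$ is finite, so $v$ is bounded. No
class for $w$ is named in \cite[Theorem 3.1]{CS}, and \eqref{eq-pot} includes
those used elsewhere in that paper, namely bounded $C^1$ functions and
$W^{2,3/2}\subset L^2$. A solution $\phi\in L^\infty([0,T);H^3)$ is Lipschitz
in $L^2$ by \eqref{eq-Hartree}, hence continuous in $H^2$ by interpolation.
Neither theorem asserts a rate of convergence. The estimates in the proof in
\cite{CS} lead to the rate $N^{-1/4}$, whereas our argument gives none.
\end{remark}

\begin{remark}\label{rem-phase}
The factor $e^{i\theta_N(t)}$ differs from the factor $e^{-iS(t,0)}$ printed in
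\cite{CS} in two ways. The first is the sign of $S$. It can be checked on
$\phi_0=0$, where $\cV(t,0)\Omega=\Omega$ and
$e^{-it\cH_N(k)}\Omega=e^{-itNk^2/2}\Omega=e^{+iS(t,0)}\Omega$. The second is
the term containing $\kappa$. It is absent from \cite{CS} because the
computation in \cite[Lemma 6.1]{CS} treats the interaction as normal ordered.
Both corrections are forced, since \eqref{eq-main} determines the phase factor
up to $o(1)$.
\end{remark}

\begin{remark}\label{rem-V}
Suppose that $\chi:I\to\cF$ is weakly continuous, and that each $n$-particle
component of the equation $i\partial_t\chi=(\HHar+\Hcor)\chi$ holds in
$H^{-2}(\R^{3n})$, in time-integrated form. This is true of solutions in the
operator sense and in the quadratic form sense. Pairing with
$(U_tf)^{\otimes n}\in C(I;H^2)\cap C^1(I;L^2)$, for $f\in H^2$, gives
\eqref{eq-weak} for $\xi(t)=\Gamma_t^*\chi(t)$ and $\eta=f^{\otimes n}$. These
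vectors $\eta$ span a core for $\Nb$. Hence $\xi$ is a weak solution, and
$\chi(t)=\cV(t,s)\chi(s)$.
\end{remark}

\section{Convergence of the generators and conservation of the norm}
\label{sec-lemmas}

\subsection{Determination of $B_N(t)$}

The operator \eqref{eq-BN} turns out to be a polynomial in $N^{-1/2}$ with
constant term $B(t)$.

\begin{lemma}\label{lm-gen}
For every $\eta\in\cD$, we have
$\sup_{t\in I}\|(B_N(t)-B(t))\eta\|\le C_\eta N^{-1/2}$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_t$ and $\rho_x:=a_x^+a_x$, and let colons denote normal
ordering. In $\cH_N(k)-\HHar$ the term $\dG(-\frac12\Delta+w)$ cancels, and
$\partial_tS$ is the constant which completes the two remaining squares. Since
$\|\phi\|_{L^2}=\|\phi_0\|_{L^2}$,
\begin{equation}\label{eq-squares}
\begin{split}
  &\cH_N(k)-\HHar+\dot\theta_N(t)
  =\frac1{2N}(\Pb-Nj_t)^2+\frac\kappa N\big(\Nb-N\|\phi\|_{L^2}^2\big)\\
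  &\qquad+\frac\lambda{2N}\int v(x-y)\,
  {:}\big(\rho_x-N|\phi(x)|^2\big)\big(\rho_y-N|\phi(y)|^2\big){:}\;dx\,dy\,.
\end{split}
\end{equation}
The conjugation $X\mapsto\cW[\sqrt N\phi]^*X\,\cW[\sqrt N\phi]$ replaces $a_x$
by $a_x+\sqrt N\phi(x)$, and respects normal ordering. (On $\cD$, this rule can
be verified on matrix elements between coherent states, using
$a_x\cW[f]\,\Omega=f(x)\cW[f]\,\Omega$.) With $\eps:=N^{-1/2}$ and
$\Phi_x:=\phi(x)a_x^++\overline{\phi(x)}a_x$, it maps
\[
  \eps(\Pb-Nj_t)\mapsto\Phi(p\phi)+\eps\Pb\,,\qquad
  \eps\big(\rho_x-N|\phi(x)|^2\big)\mapsto\Phi_x+\eps\rho_x\,.
\]
Hence $B_N(t)=\Gamma_t^*\cL_t(\eps)\Gamma_t$ on $\cD$, where
\begin{equation}\label{eq-L}
\begin{split}
  \cL_t(\eps):={}&\frac12\big(\Phi(p\phi)+\eps\Pb\big)^2
  +\kappa\big(\eps\Phi(\phi)+\eps^2\Nb\big)\\
  &+\frac\lambda2\int v(x-y)\,
  {:}(\Phi_x+\eps\rho_x)(\Phi_y+\eps\rho_y){:}\;dx\,dy\,.
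\end{split}
\end{equation}
As $v$ is even, comparison with \eqref{eq-Hcor} shows that $\cL_t(0)=\Hcor$.

By linearity we may take $\eta=\cW[f]\,\Omega$. It remains to bound the
coefficients of $\eps$ and $\eps^2$ in \eqref{eq-L} on the vector
$\zeta:=\Gamma_t\eta=\cW[g]\,\Omega$, where $g:=U_tf$ is bounded in $H^2$
uniformly on $I$. For the terms containing $\Pb$, \eqref{eq-coh} and the
commutation relations give
\begin{gather*}
  \Pb\zeta=a^+(pg)\zeta\,,\qquad
  \Pb^2\zeta=\big(a^+(pg)^2+a^+(p^2g)\big)\zeta\,,\\
  \Pb\cdot\Phi(p\phi)\zeta
  =\big(\Phi(p\phi)\cdot a^+(pg)+a^+(p^2\phi)-a(p^2\phi)\big)\zeta\,.
\end{gather*}
On $\zeta$, these terms thus reduce to products of at most two creation or
annihilation operators, with arguments bounded in $L^2$. The terms containing
$v$ are multiples of
\[
  \int v(x-y)\,\phi(y)\,a_y^+a_x^+a_x\,dx\,dy\,,
\]
of its adjoint, and of $\int v(x-y)\,a_x^+a_y^+a_ya_x\,dx\,dy$. The first maps
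$\psi\in\cF_n$ to the symmetrization of
$\sqrt{n+1}\,\phi(x_0)\sum_{l=1}^nv(x_l-x_0)\,\psi(x_1,\dots,x_n)$, and the
last multiplies $\psi$ by $\sum_{l\ne m}v(x_l-x_m)$. Since $v$ is bounded, all
three have norm at most $C(n+1)^2$ on $\cF_n$. So do $\Phi(\phi)$ and $\Nb$.
Altogether,
\[
  \|(\cL_t(\eps)-\cL_t(0))\zeta\|\le C_\eta\,\eps\,\|(\Nb+1)^2\zeta\|
  =C_\eta\,\eps\,\|(\Nb+1)^2\eta\|\,,
\]
and the last norm is finite by \eqref{eq-coh}.
\end{proof}

\subsection{Estimate on the flux between particle sectors}

A weak solution could only lose norm by sending it to $n=\infty$ in finite
time. The linear growth in \eqref{eq-B} is too slow for this.

\begin{lemma}\label{lm-norm}
If $\xi$ is a weak solution, then $\|\xi(t)\|$ does not depend on $t$.
\end{lemma}

\begin{proof}
Let $\xi^{(m)}$ be the component of $\xi$ in $\cF_m$, and let
$y_n:=\xi^{(0)}+\dots+\xi^{(n)}$. By \eqref{eq-B}, $B(t)$ is uniformly bounded
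on $\cF_0\oplus\dots\oplus\cF_n$. Taking the supremum in \eqref{eq-weak} over
unit vectors $\eta$ of this space, we see that $y_n$ is Lipschitz in norm. Thus
\[
  \|y_n(t+\delta)\|^2-\|y_n(t)\|^2
  =2\Re\langle y_n(t),\xi(t+\delta)-\xi(t)\rangle+O(\delta^2)\,,
\]
and \eqref{eq-weak} with $\eta=y_n(t)$ yields
\[
  \partial_t\|y_n\|^2=2\Im\langle By_n,\xi\rangle
  =2\Im\big\langle B(\xi^{(n-1)}+\xi^{(n)}),\,
  \xi^{(n+1)}+\xi^{(n+2)}\big\rangle\,.
\]
The second equality holds because $\langle By_n,y_n\rangle$ is real and $B$
changes the particle number by at most two. By \eqref{eq-B},
\[
  \big|\partial_t\|y_n\|^2\big|\le C_0(n+1)\sum_{m=n-1}^{n+2}\|\xi^{(m)}\|^2\,.
\]
Integrate over $[s,t]\subset I$, divide by $n+1$, and sum over $n$. This gives
\[
  \sum_{n\ge0}\frac{\big|\,\|y_n(t)\|^2-\|y_n(s)\|^2\big|}{n+1}
  \le4C_0\int_s^t\|\xi(r)\|^2\,dr<\infty\,.
\]
The numerators converge to $\big|\,\|\xi(t)\|^2-\|\xi(s)\|^2\big|$ as
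$n\to\infty$. Since $\sum_n\frac1{n+1}=\infty$, this limit is zero.
\end{proof}

\end{document}
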